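# Growing Bose-Hubbard ground states one atom at a time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Optical tweezers have recently been used to build a Bose-Hubbard superfluid from up to 50 single atoms, with an entropy of about $2\,k_B$ per atom. Here we prove that, within the Bose-Hubbard model, bottom-up assembly can reach arbitrarily small *total* entropy in polynomial time. The result holds for every atom number, lattice geometry, trapping potential and on-site repulsion, and needs no assumption about spectral gaps. Atoms tunnel into the lattice one at a time, and they need not be perfectly cooled. The guarantee rests on two theorems. First, the quasiparticle weight connecting consecutive ground states is always at least one. Second, weak random site offsets open an inverse-polynomial gap at every atom number with high probability. The work is analytical, and the time bounds are worst-case guarantees rather than experimental prescriptions.

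---

A quantum simulator is useful only if it can be brought close to the ground state of its model. For lattice bosons, Olshanii and Weiss proposed doing this by placing laser-cooled atoms on chosen sites and slowly releasing them [1], and a related scheme has been realized with microwave photons [2]. Eckner *et al.* [3] recently carried out such an assembly with tweezer-rearranged strontium. They inferred $S/N\approx2\,k_B$ and a sizable finite-size superfluid fraction. Their temperature was still above the transition of the infinite system, and they identify lowering it as the prerequisite for larger samples.

Simultaneous release faces two obstacles that remain even without technical noise. A unitary ramp conserves the entropy left by laser cooling, which is $0.77\,k_B$ per atom for the motional occupations reported in Ref. [3]. The ramp must also follow a gap that, in a general trap, can become exponentially small, as when two distant wells pass through resonance.

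An alternative is to add particles one by one through a weak resonant coupling. This idea has been developed for incompressible states, such as Mott insulators and Laughlin liquids [4–6]. For a superfluid in an arbitrary trap it could fail in two ways. The amplitude for adding an atom could vanish through an orthogonality catastrophe [7], or an intermediate ground state could be almost degenerate. Recent Lee-Yang theorems give gaps, and hence efficient preparation, for spin models that include hard-core bosons [8–10]. Those gaps are produced by a field that creates and destroys particles coherently, which is unavailable in a gas of counted atoms.

In this work we exclude both failures at fixed atom number. We set $\hbar=1$ and consider $M\ge2$ sites with

$$
H=-\sum_{x\ne y}J_{xy}b_x^\dagger b_y+\sum_x\Big[\frac{U_x}{2}n_x(n_x-1)+v_xn_x\Big].\tag{1}
$$

Here $J_{xy}=J_{yx}\ge0$, $0\le U_x<\infty$, and the potential $v$ is arbitrary. We assume only that the bonds with $J_{xy}\ge J$ connect all sites, for some $J>0$. The harmonically trapped square lattice of Ref. [3] is a special case.

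By the Perron-Frobenius theorem, the $n$-atom ground state $\psi_n$ is unique and positive. We write $E_n$ for its energy, $\rho_n(x)$ for its density, and $\gamma_n$ for the gap to the next $n$-atom level. The addition energy and addition amplitude are

$$
\mu_n=E_n-E_{n-1},\qquad \chi_n(x)=\langle\psi_n|b_x^\dagger|\psi_{n-1}\rangle .
$$

Our first result rules out the orthogonality catastrophe.

**Theorem 1.** *For every $n\ge1$ and every site $x$,*

$$
\chi_n(x)^2\ge|\rho_n(x)-\rho_{n-1}(x)|.\tag{2}
$$

*In particular $\sum_x\chi_n(x)^2\ge1$, so some site has $\chi_n(x)\ge M^{-1/2}$.*

The bound is independent of the interaction and the trap, and it is an equality for $n=1$.

No equally general bound can hold for $\gamma_n$, because a symmetric double well has an exponentially small splitting. We show that all such near-degeneracies are fragile. Let

$$
H_w=H+\sum_xw_xn_x,
$$

where the static offsets $w_x$ are independent and uniform on $[0,W]$. Let $N$ be the target atom number. Let $K\ge W$ bound $\|H_w\|$ for all such $w$ and all $n\le N$, and define

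$$
\Lambda=4+2NM\ln(NMK/J).
$$

**Theorem 2.** *For every $W>0$ and $\gamma>0$, the gaps of $H_w$ satisfy*

$$
\Pr\Big[\min_{1\le n\le N}\gamma_n<\gamma\Big]\le 2^{28}N^{11}M^3\Lambda\,\frac{\gamma}{W}.\tag{3}
$$

Thus $M$ random numbers isolate the ground state in an exponentially large Hilbert space. Two weakly coupled sites show that the linear dependence on $\gamma/W$ cannot be replaced by a higher power. Equation (3) is a many-body counterpart of the isolation lemma of combinatorial optimization [11] and of level-spacing estimates for one particle in a random potential [12]. The main step is to prove that a small gap always shows up as a large response of the ground-state energy to a *single-site* potential (see Methods).

We now describe the assembly. A tweezer mode $d$, with adjustable energy $\varepsilon$ and on-site repulsion $U_d>0$, is loaded with one atom. It is then coupled to one lattice site $x$ for a time $\tau$:

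$$
H_w+\varepsilon n_d+\frac{U_d}{2}n_d(n_d-1)-g(t)\,(d^\dagger b_x+b_x^\dagger d),
\qquad g(t)=\frac{2\theta}{\tau}\sin^2\frac{\pi t}{\tau}.\tag{4}
$$

The lattice starts empty, and its Hamiltonian is never changed. The pulses can be used in two ways.

*Calibrated assembly.* If $\mu_n$ and $\chi_n$ are known, atom $n$ is added by one pulse at the site with the largest amplitude, using $\varepsilon=\mu_n$ and $\theta=\pi/[2\chi_n(x)]$. No measurement is needed.

*Self-calibrating assembly.* Start at $\varepsilon=-K$. A *round* applies a fixed number of weak pulses to each site in turn. Each pulse uses a fresh atom and is followed by a check of whether the tweezer is empty. If it is empty, count one added atom and begin a new round at the same $\varepsilon$. If a round ends without a transfer, raise $\varepsilon$ by a small step. Stop when $N$ atoms have been counted. This version needs no knowledge of the many-body energies or wave functions.

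**Theorem 3.** *Let $0<\eta\le1/2$, and suppose that $0<\gamma\le\min(\gamma_1,\dots,\gamma_N,U_d,K)$. Both protocols prepare the $N$-atom ground state of $H_w$ to trace distance $\eta$, with total pulse times*

$$
T_{\rm cal}=O\Big(\frac{N^4M}{\eta\gamma}\Big),\qquad
T_{\rm self}=O\Big(\frac{K^3N^{11/2}M^{15/2}\ln^3(2N/\eta)}{\eta^2\gamma^4}\Big).\tag{5}
$$

*With probability at least $1-\eta$ over the offsets, one may take*

$$
\gamma=\min\Big\{U_d,\ \frac{\eta W}{2^{28}N^{11}M^3\Lambda}\Big\}.\tag{6}
$$

For each such choice of offsets, the output state $\varrho$ obeys

$$
\frac{S(\varrho)}{k_B}\le\eta\Big[(N+M)\ln2+\ln\frac e\eta\Big],
\qquad
\operatorname{Tr}\varrho H-E_N(H)\le NW+2K\eta.\tag{7}
$$

The energy here refers to the original Hamiltonian, without offsets. Taking $W$ and $\eta$ inverse-polynomially small therefore makes both the total entropy and the total excess energy vanish as the system grows, at polynomial cost. If $H$ itself has gap $\gamma_*$ at the final atom number, the infidelity with its ground state is at most $(NW+2K\eta)/\gamma_*$. Its gaps at smaller atom numbers are irrelevant.

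The offsets also preserve the superfluid response. They raise the ground-state energy at any boundary twist by an amount between $0$ and $NW$, so they change the energy cost of a twist by at most $NW$. Whether the target ground state is superfluid remains a property of the model, which we do not establish here.

Imperfect cooling sets no floor on Eq. (7). Each atom can first be passed from a supply tweezer to the injection tweezer through a resonance between their lowest levels. An empty supply tweezer then heralds a ground-state atom, much as in erasure cooling [13]. Any motional ground-state probability $q>0$ suffices, with polynomial overhead (see Methods). The thermal occupations in Ref. [3] correspond to $q\approx0.81$.

In summary, single atoms and local tunneling suffice to assemble any repulsive Bose-Hubbard system with nonnegative hopping, with vanishing entropy and excess energy, in polynomial time. The sign of the hopping matters, since with the opposite sign the ground-energy problem is QMA-complete [14].

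Our analysis assumes the single-band model (4), no heating or loss, and occupation checks that do not disturb the lattice. The exponents in Eqs. (3) and (5) are far too large to set laboratory parameters. Theorem 3 also holds with the true gaps of a given trap, and finding the resulting practical times is a natural next step. Another open question is whether many tweezers can inject atoms in parallel with the same guarantee.

## Methods

### A switching identity for two copies

Our main tool is a bosonic version of the switching lemma for Ising currents [15]. It has the form that McQuillan calls windability [16]. Matchings were used for quantum XY magnets in Ref. [17].

Fix an ordered product of operators. Each factor is either $e^{-sH}$ with $s\ge0$, or a *terminal* $b_x^\dagger$ or $b_x$. Fix also an initial and a final state, each a Fock state or a ground state $\psi_n$.

Color every terminal red or blue. Let $F_{\rm red}$ be the matrix element with the blue terminals deleted, and define $F_{\rm blue}$ likewise. Give the sign $+$ to red creators and blue annihilators, and the sign $-$ to the other terminals. A pairing $P$ of all the terminals is *compatible* with the coloring if every pair has opposite signs. Recoloring both members of a pair preserves compatibility.

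**Lemma 1.** *There are weights $c(P)\ge0$, independent of the coloring, such that*

$$
F_{\rm red}F_{\rm blue}=\sum_{P\ \rm compatible}c(P).\tag{8}
$$

*Proof.* Use two copies of the system, with operators $b_{x+}$ (red) and $b_{x-}$ (blue). Define

$$
D_x=b_{x+}b_{x-},\qquad L_{xy}=b^\dagger_{x+}b^\dagger_{y-}+b^\dagger_{x-}b^\dagger_{y+}.
$$

A *diagram* consists of a partial pairing $P'$ of the terminals applied so far, a site $x_\alpha$ for each unpaired terminal $\alpha$ (its *leg*), and a multiset of site pairs (*links*). For a coloring with signs $s_\alpha$, it represents the vector

$$
\mathbf 1[P'\text{ compatible}]\prod_{\alpha\ \rm unpaired}b^\dagger_{x_\alpha s_\alpha}\prod_{\text{links }xy}L_{xy}\,|0\rangle .
$$

Each of the following operations maps a diagram to a nonnegative combination of diagrams, with coefficients independent of the coloring.

- A creator terminal adds a leg.
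- An annihilator terminal at $x$ acts as a derivative. It can remove a leg of opposite sign at $x$, which pairs the two terminals. It can also remove one end of a link, leaving a leg of its own sign at the other end.
- The hopping $\sum_\pm b^\dagger_{x\pm}b_{y\pm}$ moves a leg or a link end.
- $D_x^\dagger=L_{xx}/2$ adds a link.
- $D_x$ acts as a second derivative. On two legs it gives the indicator that their signs are opposite, and so pairs them. On a leg and a link it moves the leg to the link's other end. On two links it joins them, and on $L_{xx}$ it gives $2$.

With $m_x=n_{x+}+n_{x-}$, the interaction of the two copies is

$$
\sum_xU_x\big[\tfrac12m_x(m_x-1)-D_x^\dagger D_x\big].
$$

Each diagram has definite values of $m_x$, independent of the coloring. There are finitely many diagrams with given terminals and atom number. Since $U_x\ge0$, the operator $C-H\otimes1-1\otimes H$ acts on them by a nonnegative matrix for large $C$. The same is then true of $e^{-sH}\otimes e^{-sH}$.

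Two copies of a Fock state form a positive multiple of a product of operators $D_x^\dagger$ acting on the vacuum. The initial state is thus a multiple of a diagram. The final projection applies operators $D_x$ and keeps only diagrams without legs or links. This gives Eq. (8) for Fock states.

Finally, $\psi_n$ is a positive multiple of the limit of $e^{-s(H-E_n)}$ applied to a Fock state. The right-hand sides of Eq. (8), viewed as functions of the coloring, form a finitely generated cone. This cone is closed, so the identity survives the limit. ∎

### Addition amplitudes

For a list of sites $X=(x_1,\dots,x_n)$, put $|X\rangle=b^\dagger_{x_1}\cdots b^\dagger_{x_n}|0\rangle/\sqrt{n!}$. Then $\sum_X|X\rangle\langle X|$ is the identity on $n$ atoms. We write $\xi x$ for the list $\xi$ with $x$ appended.

Fix two lists $\xi,\zeta$ of length $n-1$, a site $y$, and times $0<s<t$. With $Z=\langle\zeta|e^{-tH}|\xi\rangle>0$, define

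$$
\begin{aligned}
G(x,z)&=\langle\zeta|b_z\,e^{-tH}\,b_x^\dagger|\xi\rangle/Z,\\
\alpha(x)&=\langle\zeta|e^{-(t-s)H}\,b_y\,e^{-sH}\,b_x^\dagger|\xi\rangle/Z,\\
\beta(z)&=\langle\zeta|b_z\,e^{-(t-s)H}\,b_y^\dagger\,e^{-sH}|\xi\rangle/Z .
\end{aligned}
$$

For lists $X,Y$ of equal length, define the *bridge density*

$$
\nu_{X,Y}(s)=\frac{\langle Y|e^{-(t-s)H}n_ye^{-sH}|X\rangle}{\langle Y|e^{-tH}|X\rangle}.
$$

We abbreviate $\nu_0=\nu_{\xi,\zeta}$ and $\nu_{xz}=\nu_{\xi x,\zeta z}$.

Apply Lemma 1 to four terminals: $b_x^\dagger$ at time $0$, the two factors of $n_y=b_y^\dagger b_y$ at time $s$, and $b_z$ at time $t$. Let $c_1,c_2,c_3$ be the weights, divided by $Z^2$, of the pairings that join $b_x^\dagger$ to $b_z$, $b_y$ and $b_y^\dagger$, respectively. Take as red terminals first all four, then $\{b_x^\dagger,b_z\}$, and then $\{b_x^\dagger,b_y\}$. This gives

$$
G\nu_{xz}=c_1+c_2,\qquad G\nu_0=c_1+c_3,\qquad \alpha\beta=c_2+c_3 .
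$$

Therefore

$$
|\nu_{xz}-\nu_0|\le\frac{\alpha(x)\beta(z)}{G(x,z)}\le\nu_{xz}+\nu_0.\tag{9}
$$

Set $s=t/2$ and let $t\to\infty$. Then $\nu_{xz}\to\rho_n(y)$, $\nu_0\to\rho_{n-1}(y)$ and $\alpha\beta/G\to\chi_n(y)^2$. This proves Eq. (2). Since $\sum_y[\rho_n(y)-\rho_{n-1}(y)]=1$, Theorem 1 follows. ∎

We also need convexity of $E_n$, whose hard-core analogue appears in Ref. [10]. Place two creators at time $0$ and two annihilators at time $t$. Lemma 1 gives

$$
\langle\zeta|b_zb_{z'}e^{-tH}b_x^\dagger b_{x'}^\dagger|\xi\rangle/Z\le G(x,z)G(x',z')+G(x,z')G(x',z).
$$

Comparing exponential rates as $t\to\infty$ yields $E_{n+1}-E_{n-1}\ge2\mu_n$, that is,

$$
\mu_{n+1}\ge\mu_n.\tag{10}
$$

### Gaps from single-site response

Let $e_y$ be the unit potential at site $y$. For $a>0$ define

$$
R_n(y,a)=2E_n(v)-E_n(v+ae_y)-E_n(v-ae_y).
$$

This is nonnegative because $E_n$ is concave in $v$, and $R_0=0$.

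**Proposition.** *Let $\|H\|\le K$ on sectors of up to $N$ atoms, and let $1\le n\le N$ and $0<a\le K$. Suppose that $R_n(y,a)$ and $R_{n-1}(y,a)$ are at most $a/(40M)$ for every $y$. Then*

$$
\gamma_n\ge\frac{1}{2^{17}n^9\,t},\qquad t=\frac{40M\Lambda}{a}.\tag{11}
$$

The next three subsections prove this, with $t$ fixed as in Eq. (11). We first show that the propagator of one added atom nearly factorizes. We then deduce that moving one atom in the initial configuration has a bounded effect on the distribution at time $t$. A variance inequality converts this into a gap.

### Factorization of the propagator

*A lower bound on the kernel.* In the orthonormal Fock basis, $2K-(H-E_n)$ has nonnegative entries. Any two configurations are joined by $k\le NM$ hops, each of amplitude at least $J$. Since $J\le K$, every entry of $e^{-(H-E_n)/K}$ is at least

$$
e^{-2}\frac{(J/K)^k}{k!}\ge e^{-2}\Big(\frac{J}{NMK}\Big)^{NM}=e^{-\Lambda/2}.
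$$

The matrix $e^{-(t-2/K)(H-E_n)}$ has nonnegative entries and trace at least one. Multiplying it on both sides by $e^{-(H-E_n)/K}$ shows that every entry of $e^{-t(H-E_n)}$ is at least $e^{-\Lambda}$.

*Bridge densities.* Concavity gives $E_n(v\pm ae_y)\le E_n\pm a\rho_n(y)$. By the definition of $R_n$, it follows that

$$
E_n(v\pm ae_y)\ge E_n\pm a\rho_n(y)-R_n(y,a).
$$

Take any $n$-atom bridge density $\nu$. Add the time-dependent potential $\phi(s)n_y$, where $\phi(s)=-a$ if $\nu(s)>\rho_n(y)$ and $\phi(s)=a$ otherwise. Since $\nu$ is analytic, $\phi$ has finitely many jumps.

By the Feynman-Kac formula and Jensen's inequality, this perturbation multiplies the kernel entry by at least $\exp(-\int_0^t\phi\,\nu\,ds)$. On the other hand, the perturbed evolution has norm at most

$$
\exp\Big(-tE_n-\rho_n(y)\int_0^t\phi\,ds+tR_n(y,a)\Big).
$$

Combining these facts with the kernel lower bound gives

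$$
\frac1t\int_0^t|\nu(s)-\rho_n(y)|\,ds\le\frac{R_n(y,a)}{a}+\frac{\Lambda}{at}\le\frac1{20M}.\tag{12}
$$

The same bound holds for $n-1$ atoms.

*A common site.* Both $\rho_n(y)-\rho_{n-1}(y)$ and $\rho_n(y)/2n+1/2M$ sum to one over $y$. We can therefore choose $y$ such that

$$
\Delta:=\rho_n(y)-\rho_{n-1}(y)\ge\frac{\rho_n(y)}{2n}+\frac1{2M}.
$$

Fix $\xi,\zeta,x,x',z,z'$, and apply Eq. (12) to $\nu_0,\nu_{xz},\nu_{xz'},\nu_{x'z}$ and $\nu_{x'z'}$. At some time $s$, their five absolute deviations from the ground-state densities sum to at most $1/4M\le\Delta/2$. At that time Eq. (9) gives

$$
\frac\Delta2\le\frac{\alpha\beta}{G}\le2\rho_n(y)\le4n\Delta
$$

for all four pairs of endpoints. The factors $\alpha$ and $\beta$ cancel in the cross ratio, so

$$
\frac{G(x,z)\,G(x',z')}{G(x,z')\,G(x',z)}\le(8n)^2.\tag{13}
$$

This holds for all backgrounds $\xi,\zeta$ and all four sites.

### Effect of moving one atom

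Write $\psi(X)=\langle X|\psi_n\rangle$ and $\pi=\psi^2$. The kernel

$$
p_X(Y)=\frac{\psi(Y)}{\psi(X)}\langle Y|e^{-t(H-E_n)}|X\rangle
$$

is a transition probability with stationary distribution $\pi$. Take $X=\xi x$ and $X'=\xi x'$, and set

$$
u=e^{-tH}|X\rangle,\qquad u'=e^{-tH}|X'\rangle,\qquad p=p_X,\qquad p'=p_{X'}.
$$

**Lemma 2.** *Under the hypotheses of the Proposition,*

$$
\Big(\sum_Y\frac{p(Y)^2}{p'(Y)}\Big)\Big(\sum_Y\frac{p'(Y)^2}{p(Y)}\Big)\le1+2^{14}n^6.\tag{14}
$$

*Proof.* Apply Lemma 1 with initial state $|\xi\rangle$ and final state $|0\rangle$. At time $0$, place a red creator at $x$ and a blue creator at $x'$. At time $t$, place $n$ red annihilators at the sites of a list $Y$, and $n$ blue annihilators at those of $Y'$.

A compatible pairing either joins $x$ to $x'$, or joins $x$ to some $Y_i$ and $x'$ to some $Y'_j$. Recolor that pair, or those two pairs. Let $Y_{ij}$ and $Y'_{ij}$ denote the two lists after $Y_i$ and $Y'_j$ are exchanged. We obtain

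$$
u(Y)u'(Y')\le u'(Y)u(Y')+\sum_{i,j}u'(Y_{ij})\,u(Y'_{ij}).
$$

By Eq. (13), the ratio $\ell=u'/u$ changes by at most a factor $(8n)^2$ when one entry of its argument changes. Hence

$$
\frac{\ell(Y')}{\ell(Y)}\,u(Y)u'(Y')\le u(Y)u'(Y')+(8n)^4\sum_{i,j}u(Y_{ij})\,u'(Y'_{ij}).
$$

Multiply by $\psi(Y)\psi(Y')/(\langle\psi|u\rangle\langle\psi|u'\rangle)$ and sum over $Y$ and $Y'$. The left side becomes that of Eq. (14). The right side becomes $1+(8n)^4I$, where

$$
I=\sum_{z,z'}\frac{\langle\psi|b_z^\dagger b_{z'}|u\rangle\,\langle\psi|b_{z'}^\dagger b_z|u'\rangle}{\langle\psi|u\rangle\langle\psi|u'\rangle}.
$$

It remains to show that $I\le4n^2$. For fixed $z,z'$, use Lemma 1 with initial state $|\xi\rangle$, final state $\psi$, and six terminals. These are $b_x^\dagger,b_{x'}^\dagger$ at time $0$ and the factors of $b_z^\dagger b_{z'}^\dagger b_{z'}b_z$ at time $t$. The numerator in $I$ corresponds to one coloring, so it is at most $\sum_Pc(P)$.

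Let $P_0$ pair $b_x^\dagger$ with $b_{x'}^\dagger$, $b_z^\dagger$ with $b_z$, and $b_{z'}^\dagger$ with $b_{z'}$. The union of any pairing $P$ with $P_0$ consists of even cycles. Alternating the signs around each cycle gives a coloring compatible with both pairings, and we may choose it so that $b_x^\dagger$ is red.

Thus $\sum_Pc(P)$ is at most the sum of Eq. (8) over the four colorings that are compatible with $P_0$ and have $b_x^\dagger$ red. That sum is the normal-ordered matrix element

$$
\langle\psi\otimes\psi|:\!m_zm_{z'}\!:|u\otimes u'\rangle .
$$

Summing over $z$ and $z'$ gives $I\le2n(2n-1)$. ∎

For a real function $f$, let $\bar f(X)$ and $\sigma(X)^2$ be its mean and variance under $p_X$. Each factor in Eq. (14) is at least one. Therefore both $\sum(p-p')^2/p'$ and $\sum(p-p')^2/p$ are at most $2^{14}n^6$. The Cauchy-Schwarz inequality gives

$$
[\bar f(X)-\bar f(X')]^2\le2^{14}n^6\min\{\sigma(X)^2,\sigma(X')^2\}\le2^{14}n^6\,\sigma(X)\sigma(X').\tag{15}
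$$

### A variance inequality

Let $\Gamma(x,x')=\sum_\xi\psi(\xi x)\psi(\xi x')$ be the one-body density matrix, normalized to trace one. The next proof adapts the cycle-unwinding paths of Refs. [16,18].

**Lemma 3.** *For every real symmetric function $f$ of $n$ sites,*

$$
\operatorname{Var}_\pi f\le2n^3\sum_{\xi,x,x'}\Gamma(x,x')\,\psi(\xi x)\psi(\xi x')\,[f(\xi x)-f(\xi x')]^2.\tag{16}
$$

*Proof.* Take a list $V$ of $2n$ sites. For an $n$-element set $B$ of its labels, let $\psi_B$ and $f_B$ be the values on the corresponding sublist. Apply Lemma 1 with initial state $\psi$, final state $|0\rangle$ and $2n$ annihilators. It gives

$$
\psi_B\psi_{B^c}=\sum_{P\sim B}c_V(P),
$$

where $P\sim B$ means that each pair of $P$ has exactly one label in $B$. Write the variance using two independent samples and average over $B$:

$$
\operatorname{Var}_\pi f=\frac1{2\binom{2n}{n}}\sum_V\sum_{P,Q}c_V(P)c_V(Q)\sum_{B:\ P\sim B,\ Q\sim B}(f_B-f_{B^c})^2.\tag{17}
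$$

Fix $P$ and $Q$. We pass from $B$ to $B^c$ by treating the cycles of $P\cup Q$ in order of their smallest labels. Renumber the current cycle $1,\dots,2m$, starting from its smallest label in $B$, so that its $P$-pairs are $(1,2),(3,4),\dots$. The current set $B_0$ contains the odd labels of this cycle. For $0\le k<m$, define:

- $B_{k+1}$ by replacing $2k+1$ with $2k+2$ in $B_k$;
- $C_k$ by replacing $2k+1$ with $1$ in $B_k$, so that $C_0=B_0$.

Then $P\sim B_k$ and $Q\sim C_k$. We follow the steps $B_k\to C_k\to B_{k+1}$ and omit the trivial ones.

The whole path has at most $2n$ steps. Each step joins a set $B'$ with $P\sim B'$ to a set $C'$ with $Q\sim C'$, and the two sets differ by one exchange. No pair $(B',C')$ occurs twice on a path.

A given pair occurs for at most two starting sets $B$. Indeed, the exchange identifies the current cycle. The earlier cycles have been complemented and the later ones are untouched. Only the two alternating choices on the current cycle remain.

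By Cauchy-Schwarz, the innermost sum in Eq. (17) is therefore at most $4n\sum_{(B',C')}(f_{B'}-f_{C'})^2$. Summing over $P$ and $Q$ gives the pair $(B',C')$ the weight $\psi_{B'}\psi_{B'^c}\psi_{C'}\psi_{C'^c}$. There are $\binom{2n}{n}n^2$ such pairs. After summation over $V$, each contributes exactly the sum in Eq. (16). ∎

*Proof of the Proposition.* Let $\varphi$ be a real normalized first excited state, and put $f=\varphi/\psi$. Then

$$
\operatorname{Var}_\pi f=1,\qquad \bar f=e^{-\gamma_nt}f,\qquad \sum_X\pi(X)\sigma(X)^2=1-e^{-2\gamma_nt}.
$$

Apply Lemma 3 to $\bar f$, and then use Eq. (15) and $\|\Gamma\|\le1$:

$$
\begin{aligned}
e^{-2\gamma_nt}&\le2^{15}n^9\sum_{\xi,x,x'}\Gamma(x,x')\,(\sigma\psi)(\xi x)\,(\sigma\psi)(\xi x')\\
&\le2^{15}n^9\,(1-e^{-2\gamma_nt}).
\end{aligned}
$$

Hence $2\gamma_nt\ge\ln(1+2^{-15}n^{-9})\ge2^{-16}n^{-9}$, which is Eq. (11). ∎

### Averaging over site offsets

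Fix all offsets except $w_y$. As a function of $w_y\in\mathbb R$, the energy $E_n$ is concave, with slope $\rho_n(y)\in[0,n]$. Therefore $\int(-E_n'')\,dw_y\le n$. Moreover,

$$
R_n(y,a)=\int_{-a}^a(a-|r|)\,[-E_n''(w_y+r)]\,dr .
$$

The mean of $R_n(y,a)$ is thus at most $na^2/W$. We apply Markov's inequality and a union bound over $y$ and $n\le N$. The hypotheses of the Proposition then hold in every sector, except with probability at most $40N^2M^2a/W$.

Choose $a=40\cdot2^{17}N^9M\Lambda\gamma$. The failure probability is at most $1600\cdot2^{17}N^{11}M^3\Lambda\gamma/W$, which is less than the right side of Eq. (3). We may assume that side is below one, and then $a\le W\le K$. Outside the failure event, Eq. (11) gives $\gamma_n\ge\gamma$ for all $n\le N$. This proves Theorem 2, and Eq. (6) follows. ∎

### A single injection pulse

From here on, energies and states refer to $H_w$, and $C$ denotes absolute constants.

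We use Theorem 3 of Ref. [19], written in physical time. Let a spectral projector $\Pi(t)$ of a smooth finite-dimensional Hamiltonian $\mathcal H(t)$ cover at most $m$ eigenvalues, separated from the others by at least $g_0$. Then a state starting in $\Pi(0)$ has a component outside $\Pi(t)$ of norm at most

$$
\frac{m\big(\|\dot{\mathcal H}(0)\|+\|\dot{\mathcal H}(t)\|\big)}{g_0^2}
+\int_0^t\Big(\frac{m\|\ddot{\mathcal H}\|}{g_0^2}+\frac{7m^{3/2}\|\dot{\mathcal H}\|^2}{g_0^3}\Big)dt'.\tag{18}
$$

Put $|{\rm in}\rangle=|\psi_{n-1}\rangle|1\rangle_d$ and $|{\rm out}\rangle=|\psi_n\rangle|0\rangle_d$. Define $\delta=\mu_n-\varepsilon$ and $\lambda=2N\theta/(\gamma\tau)$.

**Lemma 4.** *Suppose that $\lambda\le1/16$, $\gamma\tau\ge1$, and*

$$
\mu_{n-1}-\gamma/4\le\varepsilon\le\mu_n,\tag{19}
$$

*with no lower restriction on $\varepsilon$ when $n=1$. Let $\Pi$ project onto $|{\rm in}\rangle$ if $\delta>\gamma/4$, and onto the span of $|{\rm in}\rangle$ and $|{\rm out}\rangle$ otherwise. The pulse (4) maps $|{\rm in}\rangle$ to a state $\Psi$ with*

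$$
\|(1-\Pi)\Psi\|\le\frac{CN\theta}{(\gamma\tau)^2}.\tag{20}
$$

*If $\delta\le\gamma/4$, then up to a global phase, and with $\chi=\chi_n(x)$,*

$$
\big\|\Pi\Psi-\cos(\theta\chi)|{\rm in}\rangle-i\sin(\theta\chi)|{\rm out}\rangle\big\|\le\delta\tau+\frac{CN^2\theta^2}{\gamma\tau}.\tag{21}
$$

*Proof.* Measure the uncoupled energies from that of $|{\rm in}\rangle$. The state $|{\rm out}\rangle$ lies at $\delta\ge0$. All other states with at most one atom in the tweezer lie at $\gamma$ or above. By Eq. (10), states with $k\ge2$ atoms in the tweezer lie at or above

$$
(k-1)(\varepsilon-\mu_{n-1})+\tfrac12U_dk(k-1)\ge\tfrac34\gamma .
$$

So $\Pi$ is separated from the rest of the spectrum by at least $\gamma/4$.

On $n\le N$ atoms, the coupling has norm at most $\lambda\gamma\le\gamma/16$. The separation therefore stays at least $\gamma/8$ during the pulse. The first two time derivatives of the coupling have norms at most $C\lambda\gamma/\tau$ and $C\lambda\gamma/\tau^2$. Equation (18) is thus bounded by $C\lambda/(\gamma\tau)$ at all times. Since $\Pi(\tau)=\Pi$, this proves Eq. (20).

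The resolvent formula for spectral projectors gives $\|\Pi(t)-\Pi\|\le C\lambda$. The component of the state outside $\Pi$ therefore never exceeds $C\lambda$. The component inside $\Pi$ obeys a two-level Schrödinger equation with coupling $-g(t)\chi$, detuning $\delta$, and a source of norm at most $C\lambda^2\gamma$. Since $\int_0^\tau g\,dt=\theta$, Duhamel's formula gives Eq. (21). ∎

### Assembly time and final entropy

*Calibrated assembly.* Here $\delta=0$, and Eq. (19) holds by Eq. (10). Theorem 1 gives $\theta\le\pi\sqrt M/2$. By Lemma 4, each pulse has error at most $CN^2M/(\gamma\tau)$ in norm. The errors of the $N$ pulses add at most linearly. Hence $\tau=CN^3M/(\eta\gamma)$ suffices, which gives $T_{\rm cal}$.

*Self-calibrating assembly.* Put $L=\ln(2N/\eta)$. Choose the pulse area $\theta$, the energy step $h$, and the number $r$ of pulses per site in each round as

$$
\theta=N^{-1/2},\qquad h=\frac1{4\tau\sqrt{NM}},\qquad r=\lceil4NML\rceil,
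$$

with

$$
\tau=\frac{C_0KN^2M^{5/2}L}{\eta\gamma^2}.
$$

For a large absolute constant $C_0$, the conditions on $\lambda$ and $\gamma\tau$ in Lemma 4 hold. In addition, $h\le\gamma/4$, and the last term of Eq. (21) is at most $1/(4\sqrt{NM})$.

Consider first an idealized process, in which the state after each pulse is projected onto $\Pi$ and normalized. After every occupation check, the lattice is then exactly in a ground state. Declare failure if $\varepsilon$ rises above $\mu_n$ while the lattice holds $n-1$ atoms. Until failure, Eq. (19) holds, because atom $n-1$ can only have entered at $\varepsilon\ge\mu_{n-1}-\gamma/4$, and $\varepsilon$ never decreases.

Failure at atom $n$ requires a complete round without a transfer at $0\le\delta<h$. At the best site, Theorem 1 and the bound $\chi^2\le\rho_n(x)\le N$ give $(NM)^{-1/2}\le\theta\chi\le1$. By Eq. (21), the transfer amplitude is at least

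$$
\frac{\sin 1-1/4}{\sqrt{NM}}-\frac{CN}{\gamma\tau}\ge\frac1{2\sqrt{NM}},
$$

after increasing $C_0$ if necessary. The round therefore fails with probability at most $(1-1/4NM)^r\le\eta/2N$. The total failure probability is at most $\eta/2$.

Since $-K\le\mu_1\le\mu_N\le2K$, the idealized process uses at most

$$
N_p=Mr\,(\lceil3K/h\rceil+N+1)\le CK\tau N^{3/2}M^{5/2}L
$$

pulses. We stop the real process after $N_p$ pulses as well.

Now replace the real pulses by idealized ones, one at a time, starting from the first. By Eq. (20), each replacement changes the output by at most $C\sqrt N/(\gamma\tau)^2$ in trace distance. The total change is at most

$$
\frac{CN_p\sqrt N}{(\gamma\tau)^2}\le\frac{C\eta}{C_0}\le\frac\eta2 .
$$

The total pulse time is at most $N_p\tau$, which gives $T_{\rm self}$. This proves Theorem 3. ∎

In both protocols the lattice holds at most $N$ atoms, so its state space has dimension $\binom{N+M}{N}\le2^{N+M}$. The output has weight at least $1-\eta$ on one pure state, which gives the entropy bound in Eq. (7). The energy bound follows from $H\le H_w\le H+NW$ and $\|H\|\le K$.

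### Imperfect cooling

We model the supply and injection tweezers by finitely many motional levels. Their two lowest levels are resonant. Every other pair of levels is separated by at least $\Omega>0$, as for generic unequal traps. The supplied atom is in a mixture of levels, with ground-state probability at least $q$.

Couple the tweezers through a fixed one-body tunneling operator. Use the pulse shape of Eq. (4), with duration $\tau_f$ and area $\pi/2$ on the resonant pair. In this subsection the constants may depend on the two tweezers, but not on the lattice.

Apply Eq. (18) to each excited supply level and to the resonant pair, as in Lemma 4. An excited atom leaves its level with probability at most $C/(\Omega\tau_f)^4$. A ground-state atom leaves the resonant pair with at most the same probability. For large $\Omega\tau_f$, it is transferred with probability at least $1/2$.

Accept an attempt if the supply tweezer is found empty. On average, at most $2/q$ attempts are needed. The accepted atom is in the mode $d$, except with probability $C/[q(\Omega\tau_f)^4]$. Its state therefore differs from the ideal one by at most $C/[\sqrt q\,(\Omega\tau_f)^2]$ in trace distance.

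Assembly uses at most $N_p$ accepted atoms. Choosing

$$
\tau_f=\frac{C}{\Omega\,q^{1/4}}\sqrt{\frac{N_p}{\eta}}
$$

adds at most $\eta$ to the total error. After rescaling $\eta$, the accuracy in Theorem 3 and the bounds (7) thus hold for every $q>0$. The expected additional time is polynomial in $1/q$, $1/\Omega$ and the parameters of Eq. (5).
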